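\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\PP{\mathbb{P}}
\def\F{\mathcal{F}}
\def\e{\varepsilon}

\begin{document}
\title[Modulus of continuity of the leafwise Poincar\'e metric]{The optimal modulus of continuity of the leafwise Poincar\'e metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a Brody hyperbolic holomorphic foliation by curves on a compact complex manifold. We show that, away from the singular set, the leafwise Poincar\'e metric has modulus of continuity $(\log\log 1/\delta)^{-2}$. The singularities are arbitrary: they may be degenerate and need not be isolated. On a Kobayashi hyperbolic manifold the same modulus governs the dependence on the foliation. We also prove that this modulus is attained by a foliation of $\PP^1\times\PP^1$ with a saddle-node. Thus the estimate is optimal, and the log-H\"older regularity known for non-degenerate singularities fails in general.
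\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected Hermitian manifold, with distance $d$. Let $\F$ be a holomorphic foliation by curves on $X$, given by a holomorphic line bundle $L$ and a nonzero holomorphic morphism $v:L\to TX$. The zero set $\Sigma$ of $v$ is the singular set, and the leaves are the integral curves of $v$ in $X\setminus\Sigma$. We fix a smooth Hermitian metric on $L$ such that $\|v\|\le 1$, and set
$$
\ell:=1+\big|\log\|v\|\big| .
$$
When $\Sigma\neq\emptyset$, this function is comparable to $1+|\log d(\cdot,\Sigma)|$ by the \L ojasiewicz inequality.

A \emph{leaf disc} is a holomorphic map from the unit disc $\D$ to a leaf. We study the function
$$
\eta(x):=\sup\big\{|f'(0)|_\omega \;;\; f \text{ is a leaf disc},\ f(0)=x\big\},\qquad x\in X\setminus\Sigma .
$$
The leaf through $x$ is hyperbolic exactly when $\eta(x)<\infty$. Its Poincar\'e metric, of curvature $-4$, is then $|\cdot|_\omega/\eta$. Following \cite{DNS2}, we call $\F$ \emph{Brody hyperbolic} if $\eta$ is bounded. This holds for every foliation of a compact Kobayashi hyperbolic manifold, and for generic foliations of degree at least two on $\PP^n$ (see \cite{LN,DNS2}).

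The function $\eta$ is smooth along the leaves. Its transverse regularity is a global question, since $\eta(x)$ depends on the whole leaf through $x$. Lower semicontinuity goes back to Verjovsky \cite{Ve}. Continuity was proved by Candel \cite{Ca} for compact laminations without singularities, and in singular situations by Lins Neto \cite{LN} and Forn\ae ss--Sibony \cite{FS}. Gehlawat and Verma \cite{GV} have studied it for non-isolated singularities. In another direction, Brunella \cite{Br} discovered that the metric varies subharmonically.

Quantitative results are due to Dinh, Nguyen and Sibony, who needed them for their theory of entropy. They proved that $\eta$ is H\"older continuous when $\Sigma$ is empty \cite{DNS1}. For Brody hyperbolic foliations with linearizable singularities they obtained in \cite{DNS2} the log-H\"older estimate
\begin{equation}\label{eq:DNS}
|\eta(x)-\eta(y)|\le C\left(\frac{\max\{\ell(x),\ell(y)\}}{1+|\log d(x,y)|}\right)^{\alpha}
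\end{equation}
for some $\alpha>0$. Bacher \cite{Ba} extended \eqref{eq:DNS} to non-degenerate singularities. Both proofs rest on a description of the flow and of the metric near the singular points. They leave open the problem of finding the modulus of continuity for general singularities, where no such description is available. We refer to the survey \cite{Ng} for this circle of questions. Our main result solves the problem for Brody hyperbolic foliations.

\medskip
\noindent{\bf Theorem A.}
{\it Let $\F$ be a Brody hyperbolic foliation by curves on $X$, with arbitrary singular set $\Sigma$. There is a constant $C$ such that
$$
|\eta(x)-\eta(y)|\le C\left(\frac{\max\{\ell(x),\ell(y)\}}{\log\log\big(1/d(x,y)\big)}\right)^{2}
$$
for all $x,y\in X\setminus\Sigma$ with $0<d(x,y)<1/3$. If $\Sigma$ is finite, the numerator can be replaced by $1$.}
\medskip

Since $\Sigma$ may have any dimension, the theorem applies to the total space of a family. It therefore controls the dependence on the foliation, even where singular points collide or the singular set jumps in dimension. In the next statement $\eta_v$ and $\ell_v$ are the functions attached to $v$.

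\medskip
\noindent{\bf Theorem A*.}
{\it Assume that $X$ is Kobayashi hyperbolic. Fix a Hermitian holomorphic line bundle $L$ and a Hermitian norm on $H^0(X,TX\otimes L^*)$. There is a constant $C$ such that
$$
|\eta_v(x)-\eta_{v'}(y)|\le C\left(\frac{\max\{\ell_v(x),\ell_{v'}(y)\}}{\log\log(1/\delta)}\right)^{2},
\qquad \delta:=d(x,y)+|v-v'|,
$$
whenever $v,v'$ are sections of norm one, $v(x)\ne0$, $v'(y)\neq0$ and $0<\delta<1/3$.}
\medskip

Neither the double logarithm nor the exponent $2$ can be improved.

\medskip
\noindent{\bf Theorem B.}
{\it The foliation of $\PP^1\times\PP^1$ defined by
\begin{equation}\label{eq:example}
\Big(1+\frac1z-\frac1{z-1}\Big)dz-\Big(\frac1u+\frac1{u-1}\Big)du=0
\end{equation}
is Brody hyperbolic and has finitely many singular points. There are a regular point $x$, a path of points $y_s\to x$ and a constant $c>0$ such that
$$
\eta(x)-\eta(y_s)\ge \frac{c}{\big(\log\log(1/d(x,y_s))\big)^{2}} .
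$$
In particular \eqref{eq:DNS} fails for this foliation, for every $\alpha>0$.}
\medskip

The proof of Theorem A makes no use of local models. We measure the speed of a leaf disc in the time of the vector field $v$. For the uniformization of a leaf this speed is unbounded, but its logarithm has bounded hyperbolic Laplacian. We cut the uniformization along a level curve, so that the speed becomes at most about $e^\Lambda$, and show that this costs only $O(\Lambda^{-2})$ in the derivative at the origin. A disc of speed at most $B$ can then be moved to all leaves within distance $e^{-CB}$. This second step uses orthogonal projection between nearby leaves followed by a quasiconformal correction, a method taken from \cite{DNS1,DNS2}. We do not treat foliations for which $\eta$ is unbounded.

Section \ref{sec:prelim} contains the basic estimates on leaf discs, including the stability statement. The truncation estimate and Theorems A and A* are proved in Section \ref{sec:proof}, and Theorem B in Section \ref{sec:saddle}. The Appendix supplies the elementary computation behind the projection between leaves.

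\section{Preliminaries}\label{sec:prelim}

In this section and the next we assume that $\eta\le A$ on $X\setminus\Sigma$. The letters $c,C$ denote positive constants which depend only on $X$, $v$, the metrics and $A$, and may change from line to line.

\subsection{Leaf discs and their speed}
By the Schwarz--Pick lemma, every leaf disc satisfies
\begin{equation}\label{eq:pick}
|f'(\zeta)|_\omega\le\frac{\eta(f(\zeta))}{1-|\zeta|^2}\le\frac{A}{1-|\zeta|^2}.
\end{equation}
The first inequality is an equality when $f$ is a universal covering of the leaf. By \eqref{eq:pick}, $f$ maps a disc of fixed radius into one of finitely many coordinate charts. The Cauchy estimates then give
\begin{equation}\label{eq:taylor}
\Big|\,d\big(f(0),f(\zeta)\big)-|f'(0)|_\omega|\zeta|\,\Big|\le C|\zeta|^2,\qquad |\zeta|\le c .
\end{equation}

The local vector fields defining $\F$ can be integrated for a uniform complex time, and their flows preserve $X\setminus\Sigma$. Hence there is $c_0\in(0,1]$ such that
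\begin{equation}\label{eq:lower}
\eta\ge c_0\|v\|\quad\text{on } X\setminus\Sigma .
\end{equation}

For a leaf disc $f$ we can write $f'=v(a_f)$, where $a_f$ is a holomorphic section of $f^*L$. We call
$$
|a_f|=\frac{|f'|_\omega}{\|v\|\circ f}
$$
the \emph{speed} of $f$. Put
$$
\sigma(\zeta):=-\log(1-|\zeta|^2),\qquad\text{so that}\qquad \Delta\sigma=\frac{4}{(1-|\zeta|^2)^2}.
$$

\begin{lemma}\label{lem:w}
There is a constant $\kappa\ge1$ with the following property. Let $F:\D\to X\setminus\Sigma$ be a universal covering of a leaf, and set
$$
w:=\log|a_F|-\sigma-\log c_0=\log\frac{\eta\circ F}{c_0\,\|v\|\circ F}.
$$
Then $w$ is smooth, $1+w\le C\,\ell\circ F$, and
\begin{equation}\label{eq:class}
w\ge0,\qquad |\Delta w|\le\kappa\,\Delta\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $w$ follow from \eqref{eq:lower} and $\eta\le A$. The section $a_F$ has no zero, so $\Delta\log|a_F|$ is given by the curvature of $F^*L$. Therefore $|\Delta\log|a_F||\le C|F'|_\omega^2\le C\Delta\sigma$ by \eqref{eq:pick}.
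\end{proof}

\subsection{Harnack's inequality}
Write $[\zeta,\zeta']:=|\zeta-\zeta'|/|1-\bar\zeta\zeta'|$ for the pseudo-hyperbolic distance in $\D$.

\begin{lemma}\label{lem:harnack}
For every $\rho<1$ there is $C=C(\rho,\kappa)$ such that any smooth function $w$ satisfying \eqref{eq:class} obeys
$$
1+w(\zeta)\le C\,\big(1+w(\zeta')\big)\qquad\text{if }[\zeta,\zeta']\le\rho .
$$
\end{lemma}

\begin{proof}
Condition \eqref{eq:class} is invariant under automorphisms of $\D$, so we may take $\zeta'=0$. On the disc of radius $r=(1+\rho)/2$, the function $w$ differs by at most $\kappa\sigma(r)$ from the harmonic extension of its boundary values. This extension is nonnegative, and the classical Harnack inequality applies to it.
\end{proof}

\subsection{Stability of discs of bounded speed}
We need the following form of the Schwarz lemma, which goes back to Hersch and Pfluger. If $\tau:\D\to\D$ is an orientation-preserving local diffeomorphism of dilatation at most $K$, then
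\begin{equation}\label{eq:HP}
[\tau(\zeta),\tau(0)]\le 4^{1-1/K}|\zeta|^{1/K}.
\end{equation}
For $K$-quasiconformal automorphisms of $\D$ fixing $0$, see \cite[Chapter II, \S3]{LV}. In general $\tau$ is such an automorphism followed by a holomorphic self-map of $\D$, and one applies the Schwarz--Pick lemma to the latter.

Let $\F_x\subset T_xX$ be the tangent line to the leaf, and let $\exp$ be the Riemannian exponential map. For $x\notin\Sigma$ put $q(x,z):=d(x,z)/\|v(x)\|$. For a small constant $c_1$ define
$$
M:=\big\{(x,z)\in (X\setminus\Sigma)\times X\;;\; q(x,z)<c_1,\ \ \exp_x^{-1}(z)\perp\F_x\big\}.
$$
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:proj}
If $c_1$ is small enough, the following statements hold.
\begin{itemize}
\item[\rm i)] If $q(x,z)<c_1$, then $\|v(z)\|\ge\|v(x)\|/2$.
\item[\rm ii)] $M$ is a real submanifold of codimension two, transverse to the product foliation $\F\times\F$. For $(x,z)\in M$ and $\xi\in\F_x$ there is a unique $\xi'\in\F_z$ such that $(\xi,\xi')$ is tangent to $M$. In the charts of a fixed finite holomorphic atlas,
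$$
|\xi'-\xi|\le C\,q(x,z)\,|\xi| .
$$
\item[\rm iii)] If $q(x,y)\le c$, there is a point $y'$ with $(x,y')\in M$ which is joined to $y$ by a path in its leaf of length at most $C\,d(x,y)$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{pro:stab}
There are constants $C_1,\e_0>0$ with the following property. Let $f$ be an immersed leaf disc with $f(0)=x$ and $|a_f|\le B$ on $\D$. If $y\in X$ satisfies
$$
\e:=e^{C_1B}\,q(x,y)\le\e_0,
$$
then $y\notin\Sigma$ and $\eta(y)\ge|f'(0)|_\omega-C\sqrt\e$.
\end{proposition}

\begin{proof}
We may assume $y\neq x$. Lemma \ref{lem:proj} shows that $y\notin\Sigma$ and provides a point $y'$ with $(x,y')\in M$ and $q(x,y')\le Cq(x,y)$.

The planes $TM\cap(\F\times\F)$ form an integrable distribution on $M$, and each of them projects isomorphically onto $\F_x$. They define a flat connection on the submersion
$$
\{(\zeta,z)\;;\;(f(\zeta),z)\in M\}\longrightarrow\D .
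$$
Let $g(\zeta)$ be the parallel transport of $y'$ along the segment $[0,\zeta]$, as long as it exists. Denote by a dot the derivative along this segment with respect to Euclidean length. By Lemma \ref{lem:proj} ii),
$$
|\dot g-\dot f|\le C\,d(f,g)\,|a_f| .
$$
Hence the derivative of $d(f,g)^2$ is at most $C\,d(f,g)^2|a_f|$ in absolute value. Since $\|v\|$ is Lipschitz, the derivative of $\log\|v\circ f\|$ is at most $C|a_f|$ in absolute value. Gronwall's lemma gives, for a suitable constant $C_1$,
\begin{equation}\label{eq:shadow}
d(f,g)\le q(f,g)\le e^{C_1B}q(x,y')\le C\e .
\end{equation}
If $\e_0$ is small, the transport along each segment thus stays in a compact subset of $M$. So $g$ is defined on all of $\D$. Because the connection is flat, $g$ is a smooth horizontal section.

In particular $g$ maps $\D$ into the leaf of $y$, and $|dg-df|\le C\e|df|$ in holomorphic charts. Thus $g$ is an orientation-preserving local diffeomorphism into that leaf, with dilatation $K\le1+C\e$.

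Let $F$ be a universal covering of the leaf with $F(0)=y$. By \eqref{eq:lower} and Lemma \ref{lem:proj}, the path from $y$ to $y'$ has Poincar\'e length at most $Cq(x,y)\le C\e$. We can therefore write $g=F\circ\tau$, where $\tau:\D\to\D$ has dilatation at most $K$ and $|\tau(0)|\le C\e$. Take $t:=\sqrt\e$. By \eqref{eq:HP},
$$
|\tau(t)|\le t\,(4/t)^{1-1/K}+C\e\le t+Ct^2 .
$$
Now apply \eqref{eq:taylor} to $f$ and to $F$, and use \eqref{eq:shadow}:
\begin{align*}
|f'(0)|_\omega\,t-Ct^2\le d(x,f(t))&\le d(x,y)+d\big(y,F(\tau(t))\big)+d\big(g(t),f(t)\big)\\
&\le\eta(y)\,t+Ct^2 .
\end{align*}
Dividing by $t$ gives the result.
\end{proof}

\section{Proof of Theorems A and A*}\label{sec:proof}

\subsection{Truncation}
The exponent $2$ in Theorem A comes from the following estimate. Its proof compares a conformal radius with a count of Whitney boxes, in the spirit of \cite{RW}.

\begin{proposition}\label{pro:trunc}
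Let $w$ be a smooth function on $\D$ satisfying \eqref{eq:class}, and put $b:=1+w(0)$. There are constants $C_2,C$, depending only on $\kappa$, such that the following holds for $\Lambda\ge C_2b$. The connected component $\Omega$ of $\{w+\kappa\sigma<\Lambda\}$ containing $0$ is simply connected and relatively compact in $\D$. Its Riemann map $\psi:\D\to\Omega$, normalized by $\psi(0)=0$ and $\psi'(0)>0$, satisfies
$$
\psi'(0)\ge1-C\,\frac{b^2}{\Lambda^2}.
$$
\end{proposition}

\begin{proof}
The function $w+\kappa\sigma$ is subharmonic and tends to $+\infty$ at $\partial\D$. So $\Omega$ is relatively compact, and it is simply connected by the maximum principle. Let $\nu$ be the harmonic measure of $\Omega$ at $0$. Expanding the Green function of $\Omega$ at its pole $0$ gives
\begin{equation}\label{eq:robin}
-\log\psi'(0)=\int_{\partial\Omega}\log\frac1{|\zeta|}\,d\nu(\zeta).
\end{equation}

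For $k\ge2$ put $h_k:=2^{-k}$. Divide the annulus $\{1-h_k\le|\zeta|\le1-h_{k+1}\}$ by equally spaced rays into $2^k$ closed boxes. Each box has pseudo-hyperbolic diameter at most an absolute constant $\rho<1$. Call a box \emph{bad} if it meets $\{w\ge\Lambda/2\}$, and let $N_k$ be the number of bad boxes of generation $k$. If $C_2$ is large, Lemma \ref{lem:harnack} shows that $w<\Lambda/2$ on $\{|\zeta|\le3/4\}$, and that $w\ge c\Lambda$ on every bad box. We claim that
\begin{equation}\label{eq:count}
\Lambda h_kN_k\le C\big(b+\log(1+N_k)\big).
\end{equation}

To prove this, write $h=h_k$, $N=N_k$, $r=1-h$ and $r'=1-2h$. We may assume $N\ge1$. Let $I_1,\dots,I_N\subset\{|\zeta|=r\}$ be the inner sides of the bad boxes, and let $re_1,\dots,re_N$ be their midpoints. Consider the Poisson kernels
$$
P_i(\zeta):=\frac{1-|\zeta|^2}{|e_i-\zeta|^2}.
$$
On $\{|\zeta|\le r\}$ the function $w+\kappa(\sigma(r)-\sigma)$ is superharmonic and nonnegative, and it is at least $c\Lambda$ on each $I_i$. At a point with $|\zeta|=r'$ we have $|e_i-\zeta|\ge2h$. The harmonic measure of $I_i$ in the disc of radius $r$, seen from this point, is therefore at least
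$$
\frac{h\,(r^2-r'^2)}{\big(|e_i-\zeta|+(1+\pi)h\big)^2}\ge c\,h\,P_i(\zeta).
$$
Moreover $\sigma(r)-\sigma(r')\le\log2$. Hence, with $\mu:=c\Lambda h$ for a small constant $c$,
\begin{equation}\label{eq:circle}
w\ge H-\kappa\quad\text{on }\{|\zeta|=r'\},\qquad\text{where } H:=\mu\sum_{i=1}^NP_i .
\end{equation}

Set $S:=\sum_i(\mu P_i)^{1/2}$, so that $S\ge H^{1/2}$. Each $P_i$ is harmonic and satisfies $|\nabla P_i|^2=P_i^2\,\Delta\sigma$. It follows that $\Delta S=-\frac14S\,\Delta\sigma$. Where $H>1$ we have $S>1$, and thus
$$
\Delta\log(1+S)\le\frac{\Delta S}{1+S}\le-\frac18\,\Delta\sigma .
$$
So the function
$$
U:=w-H+8\kappa\log(1+S)
$$
is superharmonic on $\{H>1\}$. We have $U\ge-\kappa$ on $\{H\le1\}$ because $w\ge0$, and on $\{|\zeta|=r'\}$ by \eqref{eq:circle}. The minimum principle gives $U(0)\ge-\kappa$. With $m:=\mu N=H(0)$ we have $S(0)=\sqrt{Nm}$, and so
$$
m\le w(0)+\kappa+8\kappa\log(1+N)+8\kappa\log(1+m).
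$$
The last term is at most $m/2+C$. This proves \eqref{eq:count}.

When $N_k\ge1$, the right-hand side of \eqref{eq:count} is at most $Cb\,N_k^{1/3}$. Therefore
\begin{equation}\label{eq:count2}
N_k\le\Big(\frac{Cb}{\Lambda h_k}\Big)^{3/2},\qquad\text{and}\qquad N_k=0\ \text{ if } h_k>\frac{Cb}{\Lambda}.
\end{equation}

Let $Q$ be a box of generation $k$ and choose $\zeta_Q\in Q$. The function $-\log[\,\cdot\,,\zeta_Q]$ is positive and superharmonic on $\D$. It is at least $\log(1/\rho)$ on $Q$ and at most $Ch_k$ at the origin. Hence $\nu(Q)\le Ch_k$. By \eqref{eq:count2}, the bad boxes contribute to \eqref{eq:robin} at most
$$
C\sum_kN_kh_k^2\le C\Big(\frac b\Lambda\Big)^{3/2}\sum_{h_k\le Cb/\Lambda}h_k^{1/2}\le C\,\frac{b^2}{\Lambda^2}.
$$
On the rest of $\partial\Omega$ we have $w<\Lambda/2$ and $w+\kappa\sigma=\Lambda$. There $\sigma>\Lambda/(2\kappa)$, so that $\log(1/|\zeta|)\le Ce^{-\Lambda/(2\kappa)}\le C\Lambda^{-2}$. We conclude that $-\log\psi'(0)\le Cb^2/\Lambda^2$, which implies the assertion.
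\end{proof}

\begin{corollary}\label{cor:disc}
There is a constant $C_3\ge2$ such that, for $x\notin\Sigma$ and $\Lambda\ge C_3\,\ell(x)$, some immersed leaf disc $f$ satisfies
$$
f(0)=x,\qquad |a_f|\le\Lambda^2e^{\Lambda},\qquad |f'(0)|_\omega\ge\Big(1-C\,\frac{\ell(x)^2}{\Lambda^2}\Big)\eta(x).
$$
\end{corollary}

\begin{proof}
Let $F$ be a universal covering of the leaf with $F(0)=x$. Apply Proposition \ref{pro:trunc} to the function $w$ of Lemma \ref{lem:w}, for which $b\le C\ell(x)$. On $\Omega$ we have $|a_F|=c_0e^{w+\sigma}\le e^\Lambda$. Put
$$
f(\zeta):=F\big(\psi(t\zeta)\big),\qquad t:=1-\Lambda^{-2}.
$$
By the Schwarz--Pick lemma, $|\psi'(t\zeta)|\le(1-t^2)^{-1}\le\Lambda^2$, which bounds the speed of $f$. Finally $|f'(0)|_\omega=t\,\psi'(0)\,\eta(x)$.
\end{proof}

\subsection{Proof of Theorem A}
Let $x,y\notin\Sigma$ and $\delta:=d(x,y)\in(0,1/3)$. Put
$$
\Lambda:=\tfrac12\log\log(1/\delta).
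$$
We prove the more precise one-sided estimate
\begin{equation}\label{eq:main}
\eta(x)-\eta(y)\le C\,\eta(x)\,\frac{\ell(x)^2}{\Lambda^2}.
\end{equation}
Since $\eta\le A$, exchanging $x$ and $y$ then gives the first assertion of the theorem.

Estimate \eqref{eq:main} is trivial when $\Lambda/\ell(x)$ is bounded by a constant. So we may assume that $\Lambda\ge C_3\ell(x)$ and that $\delta$ is as small as we like. Then $\|v(x)\|\ge e^{-\Lambda}$. Let $f$ be the disc given by Corollary \ref{cor:disc}. Its speed is at most
$$
B:=\Lambda^2e^\Lambda=\Lambda^2\sqrt{\log(1/\delta)}=o\big(\log(1/\delta)\big).
$$
For small $\delta$ we therefore have
$$
\e=e^{C_1B}q(x,y)\le e^{C_1B+\Lambda}\,\delta\le\delta^{1/2}\le\e_0 .
$$
Proposition \ref{pro:stab} yields
$$
\eta(y)\ge\Big(1-C\,\frac{\ell(x)^2}{\Lambda^2}\Big)\eta(x)-C\delta^{1/4}.
$$
By \eqref{eq:lower} we have $\eta(x)\ge c_0e^{-\Lambda}$, so $\delta^{1/4}\le\eta(x)/\Lambda^2$ for small $\delta$. This proves \eqref{eq:main}.

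Assume now that $\Sigma$ is finite. In view of \eqref{eq:main}, it is enough to show that $\eta\,\ell^2$ is bounded. We check that $\eta(x)\le Ce^{-c\,\ell(x)}$. We may suppose that $\ell(x)$ is large and that $\eta(x)>\|v(x)\|^{1/2}$.

Let $F$ and $w$ be as in Lemma \ref{lem:w}, with $F(0)=x$. Then $w(0)\ge(\ell(x)-1)/2$. By Lemmas \ref{lem:w} and \ref{lem:harnack},
$$
C\,\ell(F(\zeta))\ge1+w(\zeta)\ge c\,\ell(x)\qquad\text{for }|\zeta|\le1/2 .
$$
The \L ojasiewicz inequality gives $d(F(\zeta),\Sigma)\le Ce^{-c\,\ell(x)}$ on this disc. Its image under $F$ is connected, so it lies in a ball of radius $Ce^{-c\,\ell(x)}$ around a single point of $\Sigma$. The Cauchy estimate gives $\eta(x)=|F'(0)|_\omega\le Ce^{-c\,\ell(x)}$, as required.
\qed

\subsection{Proof of Theorem A*}
Let $P$ be the projective space of lines in $H^0(X,TX\otimes L^*)$, with its Fubini--Study metric. On the compact manifold $X\times P$, evaluation defines a morphism
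$$
L\boxtimes\mathcal O_P(-1)\longrightarrow TX\subset T(X\times P).
$$
At $(x,[v])$, with $|v|=1$, its norm is $\|v(x)\|$. Its leaves are the leaves of the various $v$, each lying in the slice $X\times\{[v]\}$. The associated function is thus $(x,[v])\mapsto\eta_v(x)$, and it is bounded because $X$ is compact and Kobayashi hyperbolic.

The distance between $(x,[v])$ and $(y,[v'])$ is at most $C\delta$. For small $\delta$ the conclusion follows from Theorem A applied on $X\times P$. For the remaining values of $\delta$ it is trivial.
\qed

\section{The case of a saddle-node}\label{sec:saddle}

\begin{proof}[Proof of Theorem B]
Write the form in \eqref{eq:example} as $\alpha-\beta$, where $\alpha$ is a meromorphic form in $z$ and $\beta$ is one in $u$. The poles of each are exactly $0,1,\infty$. In local coordinates $z_1,z_2$ on the two factors, write
$$
\alpha=\frac{p_1}{q_1}\,dz_1,\qquad \beta=\frac{p_2}{q_2}\,dz_2,
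$$
where $p_j$ and $q_j$ have no common zero. The foliation is generated by
$$
q_1p_2\,\frac{\partial}{\partial z_1}+p_1q_2\,\frac{\partial}{\partial z_2}.
$$
So $\Sigma$ is finite: it consists of the pairs of zeros and the pairs of poles of $\alpha$ and $\beta$.

Put $Y:=\PP^1\setminus\{0,1,\infty\}$. For $p\in\{0,1,\infty\}$, the curves $Y\times\{p\}$ and $\{p\}\times Y$ are leaves. All other leaves lie in $Y\times Y$. Each component of a leaf disc is therefore constant or takes values in $Y$. The Poincar\'e metric of $Y$ dominates a multiple of the spherical metric, so $\F$ is Brody hyperbolic.

Near the singular point $(z,u)=(\infty,0)$ we use
$$
t:=z+\log\frac{z}{z-1},\qquad s':=u(1-u),
$$
with the branch of the logarithm which vanishes at $z=\infty$. Then $1/t$ and $s'$ are local coordinates, $\alpha=dt$ and $\beta=ds'/s'$. This point is a saddle-node, and the graphs $s'=se^{t}$ are tangent to $\F$.

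There is also a local coordinate $\chi$ at $z=\infty$, with $|\chi|$ comparable to $1/|t|$, in which the Poincar\'e metric of $Y$ is
$$
\frac{|d\chi|}{2|\chi|\,h},\qquad h:=\log\frac1{|\chi|},
$$
on a punctured neighbourhood $\{h\ge h_0\}$, with $h_0$ large. We write this metric as $\lambda_0(t)|dt|$.

Let $s>0$ be small and put
$$
N:=\log(1/s),\qquad H:=\log N-C_0 .
$$
Here the constant $C_0$ is chosen so that $|t|\le N/2$ on the annulus $\mathcal A:=\{h_0\le h\le H\}$. On $\mathcal A$ we have
$$
N/2\le\big|\log|se^t|\big|\le3N/2 .
$$
So the graph $s'=se^t$ over $\mathcal A$ lies in the coordinate neighbourhood, and it is part of a leaf $L_s\subset Y\times Y$. Let $\lambda_s(t)|dt|$ be the Poincar\'e metric of $L_s$ along this graph.

Both projections $L_s\to Y$ decrease the Poincar\'e metric. The first gives $\lambda_s\ge\lambda_0$. Near $u=0$ the metric of $Y$ is comparable to $|ds'|/(|s'|\,|\log|s'||)$, so the second gives $\lambda_s\ge c/N$. On the circle $\{h=H\}$, however, $\lambda_0\le C/(N\log N)$. For small $s$, the function $\varphi:=\log(\lambda_s/\lambda_0)$ therefore satisfies
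$$
\varphi\ge0\ \text{ on }\mathcal A,\qquad \varphi\ge1\ \text{ on }\{h=H\},\qquad \Delta_t\varphi=4\lambda_0^2\,(e^{2\varphi}-1).
$$
The last equation expresses that both metrics have curvature $-4$.

For functions of $h$ alone this equation reads $h^2\varphi''=e^{2\varphi}-1$. It has the increasing positive solution
$$
\varphi_H(h):=\log\frac{h/H}{\sin(h/H)},\qquad 0<h\le H,
$$
with $\varphi_H(H)<1$. Hence $\varphi_H-\varphi_H(h_0)$ is a subsolution, and it is at most $\varphi$ on $\partial\mathcal A$. By the maximum principle it is at most $\varphi$ on $\mathcal A$. Fix a point $t_0$ with $h=2h_0$. Since $\log(\theta/\sin\theta)=\theta^2/6+O(\theta^4)$, we get
$$
\varphi(t_0)\ge\varphi_H(2h_0)-\varphi_H(h_0)\ge\frac{c}{H^2}.
$$

In the coordinates $(t,s')$, take $x:=(t_0,0)$ and $y_s:=(t_0,se^{t_0})$. Then $d(x,y_s)$ is comparable to $s$. The leaf through $x$ is $Y\times\{0\}$, so
$$
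\eta(x)=\frac{|\partial_t|_\omega}{\lambda_0(t_0)},\qquad
\eta(y_s)=\frac{|\partial_t+s'\partial_{s'}|_\omega}{\lambda_s(t_0)}=\big(\eta(x)+O(s)\big)\,e^{-\varphi(t_0)}.
$$
Thus $\eta(x)-\eta(y_s)\ge cH^{-2}-O(s)$. As $H=\log\log(1/s)-C_0$, the theorem follows.
\end{proof}

\section*{Appendix}

\subsection*{Projection between nearby leaves}
We prove Lemma \ref{lem:proj}. Statement i) holds because $\|v\|$ is Lipschitz.

Cover $X$ by finitely many holomorphic charts carrying frames of $L$, so that every ball of a fixed small radius lies well inside one of them. In such a chart $v$ is represented by a holomorphic vector field $V$ with bounded derivative, and $|V|_\omega$ is comparable to $\|v\|$. The unit field $E:=V/|V|_\omega$ thus has derivative $O(1/\|v(x)\|)$ on the ball $\{z\,;\,q(x,z)<c_1\}$.

Locally, $M$ is the zero set of the complex-valued function
$$
\Phi(x,z):=\big\langle\exp_x^{-1}(z),E(x)\big\rangle_{\omega(x)} .
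$$
In the chart, the differential of $(x,z)\mapsto\exp_x^{-1}(z)$ sends $(\xi,\xi')$ to $\xi'-\xi+O(d(x,z))(|\xi|+|\xi'|)$. Writing $q=q(x,z)$, we obtain
\begin{equation*}
d\Phi(\xi,\xi')=\langle\xi'-\xi,E(x)\rangle_{\omega(x)}+O(q)\,(|\xi|+|\xi'|). \tag{$*$}
\end{equation*}
Take $\xi=\theta E(x)$ and $\xi'=\theta'E(z)$, with $\theta,\theta'\in\C$. Since $E(z)=E(x)+O(q)$, formula $(*)$ becomes
$$
d\Phi(\xi,\xi')=\theta'-\theta+O(q)\,(|\theta|+|\theta'|).
$$
For small $c_1$, the restriction of $d\Phi$ to $\{0\}\times\F_z$ is therefore a real-linear isomorphism onto $\C$. The equation $d\Phi(\xi,\xi')=0$ has a unique solution $\xi'$, and it satisfies $|\theta'-\theta|\le Cq|\theta|$. This proves ii).

For iii), let $z(\theta)$ be the holomorphic solution of
$$
\frac{dz}{d\theta}=\frac{V(z)}{|V(y)|_\omega},\qquad z(0)=y .
$$
If $q(x,y)$ is small enough, it is defined for $|\theta|\le2d(x,y)$, stays within distance $Cd(x,y)$ of $x$, and satisfies $dz/d\theta=E(x)+O(q(x,y))$. By $(*)$, the real differential of $\theta\mapsto\Phi(x,z(\theta))$ is then within $1/2$ of the identity. Moreover $|\Phi(x,y)|\le d(x,y)$. Hence
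$$
\theta\longmapsto\theta-\Phi(x,z(\theta))
$$
is a contraction of the disc $\{|\theta|\le2d(x,y)\}$ into itself. If $\theta_0$ is its fixed point, then $y':=z(\theta_0)$ has the required properties.
\qed

\end{document}
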